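\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\title{Galois structure of the holomorphic differentials of curves\\ over complete local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete Noetherian local domain of residue characteristic $p$ whose fraction field $K$ is perfect. Suppose a finite group $G$ acts on a smooth projective curve over $R$, faithfully on the closed fiber, and that the wild inertia groups of the generic fiber are cyclic. We prove that the $R[G]$-lattice of holomorphic differentials is determined by the genus, the reduced ramification locus, and the lower ramification groups and fundamental characters at the generic points of this locus. The case $R=K$ contains a theorem of Bleher, Chinburg and Kontogeorgis. In mixed characteristic the hypothesis on inertia is empty, so the result holds for every finite group, however wild the reduction. Examples with $\#G=p$ show that $K$ must be perfect, and that the ramification locus cannot be replaced by the intersection numbers of its components.
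\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $R$ be a complete Noetherian local ring with maximal ideal $\m$ and residue field $k$ of characteristic $p>0$, and let $G$ be a finite group. By a \emph{$G$-curve} over $R$ we mean a smooth projective $R$-scheme $\X$ whose fibers are geometrically irreducible curves, together with a right action of $G$ over $R$ that is faithful on the closed fiber $X$. The holomorphic differentials
$$M(\X)=\HH^0(\X,\Omega_{\X/R})$$
form a left $R[G]$-module, which is free over $R$ of rank equal to the genus of $X$. Over fields, the problem of identifying this module goes back to Hecke \cite{Hecke}. Chevalley and Weil \cite{CW} expressed the answer in terms of the ramification when $\#G$ is invertible in the field.

Suppose first that $R=k$ and that $p$ divides $\#G$. Tame covers were treated by Kani \cite{Kani} and Nakajima \cite{Nakajima}, weakly ramified covers by K\"ock \cite{Kock}, and cyclic $p$-groups by Valentini and Madan \cite{VM}. Bleher, Chinburg and Kontogeorgis \cite[Thm.~1.1]{BCK} proved the following. \emph{If $k$ is perfect and $G$ has non-trivial cyclic Sylow $p$-subgroups, then $M(X)$ is determined by the genus and by the lower ramification groups and fundamental characters of the ramified points.} (The genus is implicit in their statement and appears in their formulas.) This theorem has since been carried over to poly-differentials \cite{BW}, to de Rham cohomology \cite{GK} and to crystalline cohomology \cite{Garnek3}, in each case for curves over a field and for cyclic Sylow $p$-subgroups. For the Klein four group in characteristic $2$, the summands of $M(X)$ already involve continuous parameters \cite{BC}. For $p$-groups, Garnek predicted that $M(X)$ is governed by the completed local rings at the ramified points, and he proved this under additional hypotheses on the cover \cite{Garnek2}.

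Much less is known when $R$ is not a field. The problem was posed in this form by Karanikolopoulos and Kontogeorgis \cite{KK}, who solved it for $\#G=p$ and the Oort--Sekiguchi--Suwa deformations of an Artin--Schreier curve. The lattice of weight two cusp forms of prime level is studied in \cite[Thm.~1.2]{BCK}. For metacyclic groups, Dang and Vasiu \cite{DV} recently gave criteria for a $k[G]$-module to be the reduction of some lattice in characteristic $0$. The basic difficulty is that a lattice is not determined by its generic and closed fibers, and that even a group of order $p$ can have infinitely many indecomposable lattices.

Our aim is to extend the theorem of Bleher, Chinburg and Kontogeorgis from perfect fields to all complete Noetherian local domains with perfect fraction field. Suppose $R$ is a domain with fraction field $K$, and let $z$ be a closed point of the generic fiber $\X_K$. For $i\ge 0$, let $G_{z,i}$ be the group of elements that fix $z$ and act trivially on $\OO_{\X_K,z}/\m_z^{i+1}$. The inertia group $G_{z,0}$ acts on $\m_z/\m_z^2$ through the fundamental character $\theta_z:G_{z,0}\to K(z)^*$. The \emph{ramification locus} $Z$ is the closure in $\X$ of the set of all $z$ with $G_{z,0}\neq 1$, with its reduced scheme structure. It is a finite $R$-scheme with an action of $G$. We say that two $G$-curves have the same \emph{ramification data} if there is a $G$-equivariant $R$-isomorphism between their ramification loci that preserves the groups $G_{z,i}$ and the characters $\theta_z$. For $R=k$ these are the data used in \cite{BCK}.

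\begin{theorem}
\label{thm:main}
Let $R$ be a complete Noetherian local domain of residue characteristic $p$ with perfect fraction field $K$. Let $\X$ be a $G$-curve over $R$ such that $G_{z,1}$ is cyclic for every closed point $z$ of $\X_K$. Then the isomorphism class of the $R[G]$-module $\HH^0(\X,\Omega_{\X/R})$ is determined by the genus and the ramification data of $\X$.

In particular, if $K$ has characteristic $0$, then this holds for every finite group $G$ and every $G$-curve over $R$.
\end{theorem}

If $R$ is not a field, then $K$ carries a discrete valuation. So $K$ is perfect precisely when $R$ is a perfect field or $K$ has characteristic $0$. In the first case we deduce Theorem \ref{thm:main} from \cite{BCK}, and the gain is that only the inertia groups are restricted. The second case is the main one, and its proof does not use \cite{BCK}. Here nothing is assumed about the closed fiber, whose wild inertia groups can have arbitrarily large rank \cite{Matignon}, and no higher ramification groups occur in the data. The reason is the following normal form for actions on the $p$-adic open disc.

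\begin{theorem}
\label{thm:disc}
Suppose $R$ is a domain, $K$ has characteristic $0$ and $k$ is algebraically closed. Let $H$ be a finite group of order divisible by $p$ that acts on the $R$-algebra $R[[t]]$, faithfully modulo $\m$. Let $\ZZ\subset\overline{K}$ be the set of points $z$ of the disc whose stabilizer has order $e_z>1$. Let $u\in\overline{K}[t]$ be the polynomial of degree less than $\sum_{z\in\ZZ}e_z$ such that
\begin{equation}
\label{eq:hermite}
u(t)\equiv\prod_{h\in H}(z\cdot h)\mod (t-z)^{e_z}\qquad\mbox{for all }z\in\ZZ.
\end{equation}
Then $u\in R[t]$, and there is an $R$-automorphism of $R[[t]]$ that fixes every point of $\ZZ$ and maps $R[[t]]^H$ onto $R[[u]]$. The action is determined up to conjugacy by the subset $\ZZ$, the action of $H$ on $\ZZ$, and the characters $\theta_z$.
\end{theorem}

For $\#H=p$, the geometry of $\ZZ$ was analyzed by Green and Matignon \cite{GM} and by Henrio \cite{Henrio}. In particular, it is shown in \cite{GM} that there are finitely many conjugacy classes with at most $p$ fixed points.

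In general the scheme $Z$ has moduli. In the following situation, which includes $R=W(k)$ for odd $p$, the discrete data of the closed fiber are enough. For $R=k$, compare \cite[\S4]{Kock}.

\begin{theorem}
\label{thm:weak}
Let $R$ be a complete Noetherian local ring with algebraically closed residue field, and let $\X$ be a $G$-curve over $R$. Suppose $G_{x,2}=1$ for all closed points $x$ of the closed fiber $X$. This is automatic if $p$ is odd and $p\notin\m^2$. Let $\Sigma$ be a non-empty finite $G$-stable set of closed points of $X$ containing the ramified ones. Then there is an exact sequence of $R[G]$-modules
$$0\to M(\X)\to P\to R[\Sigma]\to R\to 0$$
in which $P$ is projective and $R[\Sigma]\to R$ is the augmentation. Moreover, $M(\X)$ is determined by the genus and the ramification data of $X$.
\end{theorem}

One might hope that Theorem \ref{thm:main} holds over all domains, and that over a $p$-adic discrete valuation ring only the mutual distances of the ramified points matter. Both statements are false.

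\begin{theorem}
\label{thm:sharp}
Suppose $k$ is algebraically closed and $\#G=p$.
\begin{itemize}
\item[(i)] Let $p\ge5$, and let $R$ be any complete Noetherian local domain with residue field $k$ whose fraction field is not perfect. Then there are $G$-curves $\X,\X'$ over $R$ with the same closed fiber and the same ramification data such that $M(\X)\not\cong M(\X')$.
\item[(ii)] Let $p\ge 11$. There are a discrete valuation ring $R$, finite over $W(k)$, and $G$-curves $\X,\X'$ over $R$ with the same closed fiber and the following properties. The ramification loci are unions of sections $z_0,\ldots,z_m$ and $z'_0,\ldots,z'_m$, any two sections on the same curve have intersection number $1$, and $\theta_{z_j}=\theta_{z'_j}$ for all $j$, but $M(\X)\not\cong M(\X')$.
\end{itemize}
\end{theorem}

Thus for $p\ge 5$ and algebraically closed $k$, the rings in Theorem \ref{thm:main} are exactly the domains for which its conclusion holds. We do not settle the primes excluded in Theorem \ref{thm:sharp}.

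The proof of Theorem \ref{thm:main} has two parts. In the first, we shrink the direct image of $\OO_\X$ on $\X/G$ near the branch points until it becomes locally free over the group ring. An argument like Nakajima's in the tame case then shows that $M(\X)$ depends only on the genus and the completed local rings. The local terms are built from normal basis generators, as they are in \cite{Garnek2} for $p$-groups over a field. In the second part, we recover the completed local rings from $Z$. The ramification data determine the norm of a coordinate modulo the product of the different and the ideal of $Z$. Since fixed points are simple in characteristic $0$, this precision suffices for an argument in the style of Krasner's lemma.

In \S\ref{s:prelim} we collect facts about lattices and local actions. The two parts of the proof occupy \S\ref{s:reduction} and \S\ref{s:proof}, and Remark \ref{rem:algorithm} turns them into a construction of $M(\X)$. We prove Theorem \ref{thm:weak} in \S\ref{s:weak} and Theorem \ref{thm:sharp} in \S\ref{s:examples}.

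\section{Finite groups acting on lattices and discs}
\label{s:prelim}

An $R[G]$-\emph{lattice} is an $R[G]$-module $M$ that is free of finite rank over $R$. We write $M^*$ for its $R$-dual. Since $R$ is complete, the Krull--Schmidt theorem holds for lattices and projective covers exist. A lattice is projective if its reduction modulo $\m$ is projective, and projective lattices are determined by the Brauer characters of their reductions (see \cite[\S6 and \S18]{CR}).

We write $M\sim M'$ if $M\oplus P\cong M'\oplus P'$ for some projective lattices $P,P'$. Let $\Syz(M)$ be the kernel of a projective cover of $M$. By Schanuel's lemma, the kernel of any surjection from a projective lattice onto $M$ is $\sim\Syz(M)$. Recall also that the formation of $M(\X)$ commutes with arbitrary base change.

\begin{lemma}
\label{lem:lattices}
Let $M$ and $M'$ be $R[G]$-lattices. Each of the following conditions implies $M\cong M'$.
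\begin{itemize}
\item[(i)] $M\sim M'$, and $M/\m M$ and $M'/\m M'$ have the same Brauer character.
\item[(ii)] $R'\otimes_RM\cong R'\otimes_RM'$ for some flat local homomorphism $R\to R'$ of local rings.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), write $M\oplus P\cong M'\oplus P'$. The reductions of $P$ and $P'$ have the same Brauer character. Hence $P\cong P'$, and we can cancel.

In (ii), let $\varphi_1,\ldots,\varphi_n$ generate $\mathrm{Hom}_{R[G]}(M,M')$. By flatness they also generate the homomorphisms over $R'$. So the polynomial $\det(\sum T_i\varphi_i)$, formed with respect to any $R$-bases, is non-zero modulo $\m$. It takes a non-zero value over some finite extension $k_1$ of $k$. By lifting minimal polynomials we find a local $R$-algebra $R_1$ with residue field $k_1$ that is free of finite rank $d$ over $R$. Then $R_1\otimes_RM\cong R_1\otimes_RM'$. Hence $M^d\cong (M')^d$, and the Krull--Schmidt theorem applies.
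\end{proof}

Let $A=R[[t]]$, with maximal ideal $\m_A$. We call $d\in A$ \emph{primitive} if its image in $k[[t]]$ is non-zero. By Weierstrass preparation, such a $d$ is a unit times a distinguished polynomial, which we call its Weierstrass polynomial. In particular, $d$ is not a zero divisor and $A/dA$ is free of finite rank over $R$. We write $A\langle w\rangle$ for the $\m_A$-adic completion of $A[w]$. Its elements can be evaluated at any $w\in A$, and Hensel's lemma applies to them.

A \emph{local action} of a finite group $H$ is an action on the $R$-algebra $A$ that is faithful modulo $\m$. If $k$ is algebraically closed and $x$ is a closed point of a $G$-curve $\X$, then the stabilizer $G_x$ has a local action on $A_x=\widehat{\OO}_{\X,x}$. For a local action of $H$ we put
$$\alpha_h=h(t),\qquad \nu=\prod_{h\in H}\alpha_h,\qquad \delta=\prod_{h\ne1}(t-\alpha_h).$$
Faithfulness means that $\alpha_h-\alpha_{h'}$ is primitive for $h\neq h'$.

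\begin{lemma}
\label{lem:norm}
We have $A^H=R[[\nu]]$, and $A$ is free of rank $\#H$ over this ring. There is a unit $\eta$ of $R[[T,t]]$ such that
\begin{equation}
\label{eq:factor}
\nu(T)-\nu(t)=\eta(T,t)\prod_{h\in H}\bigl(T-\alpha_h(t)\bigr).
\end{equation}
In particular, $\nu'(t)=\eta(t,t)\,\delta$.
\end{lemma}

\begin{proof}
Let $e=\#H$. The reduction of $\nu$ has order $e$, so $1,t,\ldots,t^{e-1}$ is a basis of $A$ over $R[[\nu]]$. Suppose $a=\sum_{i<e} b_it^i$ is invariant, with $b_i\in R[[\nu]]$. The polynomial $\sum b_iT^i-a$ vanishes at the $e$ elements $\alpha_h$, whose differences are not zero divisors. So it is zero, and $a=b_0$. By Weierstrass preparation over $A$, the left side of (\ref{eq:factor}) is a unit times a monic polynomial of degree $e$ in $T$. This polynomial also vanishes at every $\alpha_h$, which gives (\ref{eq:factor}).
\end{proof}

\section{Reduction to the completed local rings}
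\label{s:reduction}

In this section $k$ is algebraically closed, and $R$ need not be a domain. Let $\X$ be a $G$-curve over $R$. Fix a non-empty finite $G$-stable set $\Sigma$ of closed points that contains all closed points with non-trivial stabilizer, and let $\Sigma_0$ be a set of representatives for its orbits.

For $x\in\Sigma_0$, write $A_x=R[[t]]$ and $B_x=A_x^{G_x}=R[[\nu]]$. Choose $a_x\in A_x$ whose reduction lies in $t\,k[[t]]$ and generates a normal basis of $k((t))$ over $k((t))^{G_x}$. Define
$$L_x=A_x/B_x[G_x]\,a_x,\qquad L=\bigoplus_{x\in\Sigma_0}\Ind_{G_x}^G L_x.$$
Thus $L$ is a quotient of $\prod_{x\in\Sigma}A_x$. Let $\mathbf{1}\in L^G$ be the image of the identity element of this ring.

\begin{proposition}
\label{prop:sequence}
The module $L$ is a lattice, and there is an exact sequence of $R[G]$-lattices
$$0\to M(\X)\to P\to L^*\to R\to 0$$
in which $P$ is projective and $L^*\to R$ is evaluation at $\mathbf{1}$.
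\end{proposition}

\begin{proof}
The map $B_x[G_x]\to A_x$ given by $a_x$ is a map of free $B_x$-modules of the same rank. By the choice of $a_x$, its determinant $d_x\in B_x$ is primitive. So the map is injective and stays injective modulo $\m$. Its cokernel $L_x$ is therefore flat over $R$, by \cite[Thm.~22.5]{Matsumura}. Since $L_x$ is a finite module over $B_x/d_xB_x$, it is a lattice.

Let $\pi:\X\to\Y=\X/G$ be the quotient map. The scheme $\Y$ is projective over $R$. If $x$ is a closed point of $\X$ and $y=\pi(x)$, then $\widehat{\OO}_{\Y,y}=A_x^{G_x}$, and the completed stalk of $\pi_*\OO_\X$ at $y$ is $\Ind_{G_x}^GA_x$. We regard $L$ as a coherent sheaf on $\Y$ by means of the finite morphisms $\mathrm{Spec}(B_x/d_xB_x)\to\Y$. We obtain an exact sequence
\begin{equation}
\label{eq:F}
0\to\F\to\pi_*\OO_\X\to L\to 0
\end{equation}
of coherent $\OO_\Y[G]$-modules that are flat over $R$. For $x\in\Sigma_0$, the completed stalk of $\F$ at $\pi(x)$ is $\Ind_{G_x}^G(B_x[G_x]a_x)$. At the other closed points of $\Y$, the sheaf $\F$ agrees with $\pi_*\OO_\X$, and the stabilizers are trivial. So at every closed point $y$ the completed stalk of $\F$ is free over $\widehat{\OO}_{\Y,y}[G]$.

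Let $\overline{\F}=k\otimes_R\F$. It follows that $\overline{\F}(V)$ is projective over $\OO(V)[G]$, and hence over $k[G]$, for every affine open subset $V$ of the closed fiber of $\Y$. Moreover, $\overline{\F}$ is a subsheaf of $\pi_*\OO_X$ whose sections vanish on $\Sigma$. Hence $\HH^0(\overline{\F})=0$. A covering of the closed fiber by two affine open sets gives an exact sequence
$$0\to\overline{\F}(V_1)\oplus\overline{\F}(V_2)\to\overline{\F}(V_1\cap V_2)\to\HH^1(\overline{\F})\to0.$$
Projective $k[G]$-modules are injective, so this sequence splits and $\HH^1(\overline{\F})$ is projective. By cohomology and base change, $\HH^0(\F)=0$ and $\HH^1(\F)$ is a lattice with reduction $\HH^1(\overline{\F})$. Thus $\HH^1(\F)$ is projective.

Now (\ref{eq:F}) yields an exact sequence of lattices
$$0\to R\xrightarrow{\ \mathbf{1}\ }L\to\HH^1(\F)\to\HH^1(\X,\OO_\X)\to0.$$
By Serre duality, its dual is the required sequence.
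\end{proof}

The formula of Chevalley and Weil, applied to the cyclic $p'$-subgroups of $G$, gives the following (see \cite{CW,Kani}).
\begin{equation}
\label{eq:brauer}
\parbox{0.85\textwidth}{The Brauer character of $M(X)$ is determined by the genus, the $G$-set of ramified points of $X$, and their fundamental characters.}
\end{equation}

\begin{corollary}
\label{cor:local}
The lattice $M(\X)$ is determined by the genus and by the $R$-algebra $\prod_xA_x$ with its $G$-action, where $x$ runs over the closed points with non-trivial stabilizer.
\end{corollary}

\begin{proof}
Suppose these data agree for $\X$ and $\X'$. On each curve, let $\Sigma$ consist of the ramified closed points and one free orbit. We can then use the same pair $(L,\mathbf{1})$ for both curves. Proposition \ref{prop:sequence} gives $M(\X)\sim M(\X')$, and we conclude by (\ref{eq:brauer}) and Lemma \ref{lem:lattices}(i).
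\end{proof}

\section{Invariant functions and ramification data}
\label{s:proof}

Until the proof of Theorem \ref{thm:main}, we assume that $k$ is algebraically closed, that $R$ is reduced, and that $p$ is not a zero divisor in $R$. We allow $R$ to have several minimal primes $\mathfrak{q}$, because this can happen when one enlarges the residue field of a domain. For each $\mathfrak{q}$, fix an algebraic closure $\overline{K}_{\mathfrak{q}}$ of the fraction field of $R/\mathfrak{q}$. These fields have characteristic $0$, and $R$ embeds in their product.

A \emph{point} of the disc is an $R$-algebra homomorphism from $A=R[[t]]$ to one of the $\overline{K}_{\mathfrak{q}}$ that kills some primitive element. We identify a point with the image $z$ of $t$. Evaluating derivatives gives each $a\in A$ a Taylor expansion in $\overline{K}_{\mathfrak{q}}[[t-z]]$, and so an order of vanishing $\ord_z(a)$. For primitive $d$,
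\begin{equation}
\label{eq:divide}
d\mbox{ divides }a\quad\Longleftrightarrow\quad\ord_z(a)\ge\ord_z(d)\mbox{ for all points }z.
\end{equation}
Indeed, if the inequalities hold, then the remainder of $a$ under Weierstrass division by $d$ has too many zeros in each $\overline{K}_{\mathfrak{q}}$ to be non-zero.

Fix a local action of a non-trivial group $H$. Then $H$ acts on points by $z\cdot h=\alpha_h(z)$. Let $H_z$ be the stabilizer of $z$ and $e_z$ its order, and let $\ZZ$ be the set of points with $e_z>1$. The fundamental character of $z$ is given by $\theta_z(h)=\alpha_h'(z)$.

\begin{lemma}
\label{lem:locus}
Each $\theta_z$ is injective, and each $h\in H$ fixes a point of $\ZZ$. There is a distinguished polynomial $f\in R[t]$ that has a simple zero at each point of $\ZZ$ and no other zeros. It is divisible in $A$ by $t-\alpha_h$ for all $h\neq1$.
\end{lemma}

\begin{proof}
Let $h\ne 1$. Then $t-\alpha_h$ is primitive and not a unit. So it has a zero, and all its zeros have finite order. At such a zero $z$, the element $h$ induces a non-trivial automorphism of finite order of $\overline{K}_{\mathfrak{q}}[[t-z]]$. In characteristic $0$ this forces $\theta_z(h)\neq1$. Hence the $\theta_z$ are injective, the $H_z$ are cyclic, and the zeros of $t-\alpha_h$ are simple.

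For each cyclic subgroup $C\neq1$ of $H$, choose a generator $h$ and let $f_C$ be the Weierstrass polynomial of $t-\alpha_h$. Its zeros are the points $z$ with $C\subseteq H_z$. With $\mu$ the M\"obius function, put
$$f=\prod_{C\ne1}f_C^{-\mu(\#C)}.$$
The order of $f$ at $z\in\ZZ$ is $-\sum_{1<n\mid e_z}\mu(n)=1$. So $f$ is a quotient of monic polynomials in $R[t]$ that is a polynomial over every $\overline{K}_{\mathfrak{q}}$. Division with remainder shows that $f\in R[t]$. Its reduction divides a power of $t$, so $f$ is distinguished. The last assertion follows from (\ref{eq:divide}).
\end{proof}

By (\ref{eq:divide}), $fA$ is the ideal of all elements that vanish on $\ZZ$. In particular, it is $H$-stable and independent of the coordinate $t$.

Let $u\in R[t]$ be the remainder of $\nu$ under Weierstrass division by $f\delta$. The zeros of $f\delta$ are the points $z\in\ZZ$, and $\ord_z(f\delta)=e_z$. By Lemma \ref{lem:norm} we have $\ord_z(\nu')=e_z-1$, and hence $\ord_z(\nu-\nu(z))=e_z$. Since $\nu(z)=\prod_h(z\cdot h)$, we see that over each $\overline{K}_{\mathfrak{q}}$ the polynomial $u$ is the solution of the interpolation problem (\ref{eq:hermite}). Thus $u$ depends only on the set $\ZZ$ and the action of $H$ on it.

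\begin{proposition}
\label{prop:normalform}
Suppose $p$ divides $\#H$. Then $\deg f\ge2$, and there is an $R$-automorphism $\gamma$ of $A$ that induces the identity on $A/fA$ and satisfies $\gamma(\nu)=u$.
\end{proposition}

\begin{proof}
If $h$ has order $p$, then the reduction of $t-\alpha_h$ is divisible by $t^2$. Hence $\deg f\ge2$. It follows that for every $w\in A$ the substitution $t\mapsto t+fw$ is an automorphism of $A$, which induces the identity on $A/fA$.

By Lemma \ref{lem:locus}, the quotient $c_h=f/(t-\alpha_h)$ lies in $A$ for $h\ne1$. Substituting $T=t+fw$ in (\ref{eq:factor}), we obtain
\begin{equation}
\label{eq:E}
\nu(t+fw)-\nu(t)=f\delta\,E(w),\qquad E(w)=\eta(t+fw,t)\;w\prod_{h\neq1}(1+c_hw)\in A\langle w\rangle.
\end{equation}
Write $u=\nu+f\delta a$ with $a\in A$. We have to solve $E(w)=a$ in $A$.

Modulo $\m_A$, the series $E$ is a non-constant polynomial in $w$. Since $k$ is algebraically closed, there is $w_0\in A$ with $E(w_0)\equiv a\bmod\m_A$. Differentiating (\ref{eq:E}) with respect to $w$ and cancelling $f$ gives
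$$\nu'(t+fw_0)=\delta\,E'(w_0).$$
The left side is the image of $\nu'=\eta(t,t)\delta$ under an automorphism of $A$. So its reduction in $k[[t]]$ has the same finite order as that of $\delta$. Therefore $E'(w_0)$ is a unit, and Hensel's lemma provides a solution.
\end{proof}

\begin{proposition}
\label{prop:rigid}
Suppose we are given local actions of $H$ on $A_1$ and $A_2$, with associated polynomials $f_1$ and $f_2$. Then every $H$-equivariant $R$-isomorphism $A_1/f_1A_1\to A_2/f_2A_2$ that preserves the characters $\theta_z$ lifts to an $H$-equivariant $R$-isomorphism $A_1\to A_2$.
\end{proposition}

\begin{proof}
Suppose first that $p\nmid\#H$. Then $H$ is cyclic and acts faithfully on the cotangent space of $k[[t]]$, so $\deg f_i=1$. The group $H$ acts on $f_iA_i/f_i^2A_i\cong R$ through a character $\theta:H\to R^*$. This character is determined by the $\theta_z$, so it is the same for $i=1,2$. The element $t_i=(\#H)^{-1}\sum_h\theta(h)^{-1}h(f_i)$ is a coordinate on $A_i$ that generates $f_iA_i$ and satisfies $h(t_i)=\theta(h)t_i$. We send $t_1$ to $t_2$.

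Now suppose $p\mid\#H$. Since $\deg f_i\ge2$, any lift of the given isomorphism to an $R$-algebra homomorphism $A_1\to A_2$ is an isomorphism. So we may assume that we have two local actions $\rho_1,\rho_2$ on the same ring $A$, with the same $f$, the same action on $A/fA$ and the same characters $\theta_z$. They then have the same polynomial $u$. We conjugate each $\rho_i$ by the automorphism given by Proposition \ref{prop:normalform}. This changes neither the action on $A/fA$ nor the $\theta_z$, and afterwards both actions have the ring of invariants $R[[u]]$. We claim that now $\rho_1=\rho_2$.

Let $h\in H$ and $\beta=\rho_2(h)(t)$. The automorphism $\rho_2(h)$ fixes the element $\nu$ associated to $\rho_1$, since that element lies in $R[[u]]$. Hence (\ref{eq:factor}) for $\rho_1$ gives
$$\prod_{h'\in H}\bigl(\beta-\rho_1(h')(t)\bigr)=0.$$
The differences of the factors are primitive, so at most one factor fails to be primitive. Therefore one factor is zero, that is, $\rho_2(h)=\rho_1(h')$ for some $h'$. Choose $z\in\ZZ$ fixed by $h$. Then $h'$ also fixes $z$, and $\theta_z(h')=\theta_z(h)$. Since $\theta_z$ is injective, $h'=h$.
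\end{proof}

Two actions that agree on $\ZZ$ agree on $A/fA$, by (\ref{eq:divide}). So Propositions \ref{prop:normalform} and \ref{prop:rigid} prove Theorem \ref{thm:disc}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\X$ and $\X'$ have the same genus and the same ramification data.

\emph{Case 1: $K$ has characteristic $0$.}
By Cohen's structure theorem \cite[\S29]{Matsumura}, $R$ is finite over a subring $R_0=C[[x_1,\ldots,x_n]]$, where $C$ is a Cohen ring of $k$. Embed $C$ in $W(\overline{k})$, and put
$$R_0'=W(\overline{k})[[x_1,\ldots,x_n]],\qquad R'=R\otimes_{R_0}R_0'.$$
Then $R'$ is a complete Noetherian local ring with residue field $\overline{k}$ that is flat over $R$. It embeds in $K\otimes_{\mathrm{Frac}(R_0)}\mathrm{Frac}(R_0')$, which is a product of fields of characteristic $0$. So $R'$ satisfies the assumptions made at the start of this section. Let $K'$ be its total ring of fractions.

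The ring $\OO(Z)$ embeds in the \'etale $K$-algebra $\OO(Z_K)$. By flatness, $\OO(Z_{R'})$ embeds in $K'\otimes_K\OO(Z_K)$. Hence $Z_{R'}$ is the reduced closure of the set of ramified points on the generic fibers of $\X_{R'}$. The fixed scheme in $\X_{R'}$ of an element $h\ne1$ is finite over $R'$. It is the disjoint union of the schemes $\mathrm{Spec}(A_x/(t-\alpha_h))$, taken over the closed points $x$ fixed by $h$. It follows that
$$Z_{R'}=\coprod_x\mathrm{Spec}(A_x/f_xA_x),$$
where $x$ runs over the closed points of $\X_{R'}$ with $G_x\neq1$ and $f_x$ is given by Lemma \ref{lem:locus}. The characters of the zeros of $f_x$ are obtained from those of $\X_K$ by extension of scalars. The same holds for $\X'$.

The isomorphism of ramification data therefore gives an equivariant bijection $x\mapsto x'$ between the ramified closed points over $R'$. By Proposition \ref{prop:rigid}, it also gives $G_x$-equivariant isomorphisms $A_x\cong A_{x'}$. Choosing one of these for each orbit, we can apply Corollary \ref{cor:local} to get $R'\otimes_RM(\X)\cong R'\otimes_RM(\X')$. Now apply Lemma \ref{lem:lattices}(ii).

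\emph{Case 2: $R=k$ is a perfect field.}
The ramification data over $k$ determine those over $\overline{k}$. By Lemma \ref{lem:lattices}(ii) we may therefore assume $k=\overline{k}$. In the notation of \S\ref{s:reduction}, the decomposition $k[[t]]=k\oplus t\,k[[t]]$ induces a decomposition $L_x=k\oplus L_x^0$ of $k[G_x]$-modules. Let $J_\Sigma$ be the kernel of the augmentation $k[\Sigma]\to k$. Proposition \ref{prop:sequence} gives
\begin{equation}
\label{eq:split}
M(X)\sim\Syz(J_\Sigma)\oplus\bigoplus_{x\in\Sigma_0}\Ind_{G_x}^G\,\Syz\bigl((L_x^0)^*\bigr).
\end{equation}
The terms with $p\nmid\#G_x$ are zero. By (\ref{eq:brauer}) and Lemma \ref{lem:lattices}(i), it suffices to show that each remaining module $\Syz((L_x^0)^*)$ is determined up to $\sim$ by the groups $G_{x,i}$ and by $\theta_x$.

Write $H=G_x=G_{x,1}\rtimes C$ with $C$ cyclic of order prime to $p$. By the theorem of Harbater, Katz and Gabber \cite[Thm.~1.4.1]{Katz}, there is an $H$-curve $X_x$ with $X_x/H=\mathbb{P}^1$ that is unramified outside $0$ and $\infty$, has inertia groups conjugate to $C$ above $0$, and has a single point above $\infty$, with local action $A_x$. Apply (\ref{eq:split}) to $X_x$, taking for $\Sigma$ the points above $0$ and $\infty$. Then $J_\Sigma\cong\Ind_C^Hk$ is projective, and so
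$$M(X_x)\sim\Syz\bigl((L_x^0)^*\bigr).$$
The curve $X_x/G_{x,1}$ is a projective line, on which $C$ has mutually inverse characters at the points above $\infty$ and $0$. Hence a point of $X_x$ above $0$ with stabilizer $C$ has fundamental character $\theta_x^{-\#G_{x,1}}$. The genus of $X_x$ is given by the Riemann--Hurwitz formula. Thus the genus and the ramification data of $X_x$ are determined by the $G_{x,i}$ and $\theta_x$. The Sylow $p$-subgroup $G_{x,1}$ of $H$ is cyclic, so these determine $M(X_x)$ by the theorem \cite[Thm.~1.1]{BCK} recalled in \S\ref{s:intro}.
\end{proof}

\begin{remark}
\label{rem:algorithm}
Suppose $K$ has characteristic $0$ and $k$ is algebraically closed. The proof constructs $M(\X)$ from the genus and the ramification data as follows.
\begin{itemize}
\item[(1)] Write the connected component of $Z$ at a closed point $x$ as $\mathrm{Spec}(R[t]/(f))$ with $f$ distinguished. If $p\nmid\#G_x$, the local action is linear. Otherwise compute $u$ from (\ref{eq:hermite}). Then $h\in G_x$ sends $t$ to the unique $\alpha\in\m_A$ such that $u(\alpha)=u(t)$ and such that $\alpha(z)=z$ and $\alpha'(z)=\theta_z(h)$ at a chosen zero $z$ of $f$ fixed by $h$.
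\item[(2)] Form the lattice $L$ of \S\ref{s:reduction}, and let $J$ be the kernel of $L^*\to R$.
\item[(3)] Then $M(\X)$ is the unique lattice $M\sim\Syz(J)$ whose reduction has the Brauer character given by the formula of Chevalley and Weil.
\end{itemize}
\end{remark}

\section{Holomorphic differentials of curves with weakly ramified closed fiber}
\label{s:weak}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Suppose $G_{x,2}=1$ for all $x$. By \cite[Thm.~1.1]{Kock}, the maximal ideal of $k[[t]]=\widehat{\OO}_{X,x}$ is then free of rank one over $k[[t]]^{G_x}[G_x]$. Let $a_x$ be a lift of a generator. Then $L_x/\m L_x=k$, so $L_x$ is the trivial lattice $R$, with basis the class of $1$. Hence $L=R[\Sigma]$, and $\mathbf{1}$ is the sum of the elements of $\Sigma$. Proposition \ref{prop:sequence} gives the exact sequence. The last assertion of the theorem follows from (\ref{eq:brauer}) and Lemma \ref{lem:lattices}(i).

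It remains to show that if $p$ is odd and some $G_{x,2}$ is non-trivial, then $p\in\m^2$. (For lifts to $W_2(k)$, compare \cite{Garnek1}.) Let $\sigma\in G_{x,2}$ have order $p$, and put $d=\sigma(t)-t\in A=A_x$. The ideal $dA$ is generated by all elements $\sigma(a)-a$, so $\sigma(d)=vd$ for some $v\in A$. Since $\sum_{i=0}^{p-1}\sigma^i(d)=0$ and $d$ is primitive,
$$\sum_{i=0}^{p-1}\ \prod_{j=0}^{i-1}\sigma^j(v)=0.$$
In $k[[t]]$ we have $\sigma(t)\equiv t\bmod t^3$, and hence $v\equiv1\bmod t^2$. So $v\equiv1+c\bmod\m_A^2$ for some $c\in\m$. The displayed equation now gives $p+\binom{p}{2}c\in\m_A^2\cap R=\m^2$. Since $p$ is odd, $\binom p2c\in\m^2$, and therefore $p\in\m^2$.
\end{proof}

\section{Holomorphic differentials of deformations of Artin--Schreier curves}
\label{s:examples}

In this section we prove Theorem \ref{thm:sharp}. We assume that $k$ is algebraically closed and that $G=\langle\sigma\rangle$ has order $p\ge5$. For $m\ge3$ prime to $p$, let $X_m$ be the smooth projective model of
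$$U:\quad y^p-y=x^m,\qquad\sigma(x)=x,\quad\sigma(y)=y+1.$$
The complement of $U$ is a single point $\infty$, which is the only ramified point. The completed local ring at $\infty$ is $k[[\tau]]$ with $\tau=y^{-1/m}$. We will distinguish lattices by the cokernel of
$$\Delta=(\sigma-1)^{(p-1)/2}.$$

\subsection{First order deformations}

Let $\Lambda$ be the set of integers $b$ such that $b\equiv-jm\bmod p$ for some $1\le j\le(p-1)/2$. If $p\nmid b$, then exactly one of $b$ and $-b$ lies in $\Lambda$. For $\phi=\sum_{j=1}^m\phi_jt^{-j}$ with $\phi_j\in k$, put $\phi_j=0$ for $j>m$ and define
$$r(\phi)=\mathrm{rank}\,\bigl(\phi_{b+b'}\bigr)_{b,b'\in\Lambda\cap[1,m]}.$$

\begin{lemma}
\label{lem:firstorder}
Let $S$ be a local Artinian $k$-algebra with residue field $k$, and let $\epsilon\in S$ satisfy $\epsilon^2=0$. Let $\X$ be a $G$-curve over $S$ with closed fiber $X_m$. Suppose that, for some coordinate $t$ at $\infty$, the element $Y=t^{-m}(1+\epsilon\phi(t))$ of $S((t))$ satisfies $\sigma(Y)=Y+1$. Then $M(\X)/\Delta M(\X)$ is the direct sum of a free $S$-module and $(S/\epsilon S)^{r(\phi)}$.
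\end{lemma}

\begin{proof}
Put $\tau=t(1-\epsilon\phi(t)/m)$, so that $\tau^{-m}=Y$ and $t=\tau(1+\epsilon\phi(\tau)/m)$. Then $\sigma(\tau)$ is an $m^{\mathrm{th}}$ root of unity times $\tau(1+\tau^m)^{-1/m}$, and this root of unity is $1$ because $\sigma$ has order $p$. So $\phi$ determines the local action. By Corollary \ref{cor:local} and base change, it suffices to treat one curve $\X$ with this local action over the ring of dual numbers $S=k[\epsilon]$.

Let $\xi$ be a rational vector field on $X_m$ that has the same polar part at $\infty$ as
$$m^{-1}\phi(\tau)\,\tau\,\frac{d}{d\tau}=-\phi(\tau)\,y\,\frac{d}{dy}.$$
The field $d/dy$ is invariant and vanishes to order $m+1$. Since $\sigma-1$ raises orders by at least $m$, the function $(\sigma-1)(\phi(\tau)y)$ has a pole of order at most $m$. So $\sigma\xi\sigma^{-1}-\xi$ is regular at $\infty$, and the subring $(1+\epsilon\xi)\OO_{X_m,\infty}[\epsilon]$ of $k(X_m)[\epsilon]$ is $G$-stable. Gluing this ring to $\OO_U[\epsilon]$ gives a $G$-curve $\X$ with the required local action. Its holomorphic differentials are the forms $\omega+\epsilon\omega'$, with $\omega,\omega'\in\Omega(U)$, for which $\omega$ and $\omega'-d\langle\xi,\omega\rangle$ are regular at $\infty$.

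Let $V$ be the kernel of $\Delta$ on $\Omega(U)=k[x,y]\,dx$. It has the basis
$$x^ay^{j-1}dx=x^{a+1-m}y^j\,\frac{d\tau}{\tau},\qquad a\ge0,\quad1\le j\le(p-1)/2.$$
Up to a constant factor, $x=\tau^{-p}(1-\tau^{m(p-1)})^{1/m}$. After scaling, the basis elements therefore have the form
$$\omega_b=\tau^b\bigl(1+O(\tau^{2m})\bigr)\frac{d\tau}{\tau},\qquad b=p(m-1-a)-mj.$$
These exponents $b$ are distinct and lie in $\Lambda$. Every $b\in\Lambda$ with $b\le m$ occurs, because $p(m-1)-m(p-1)/2\ge m$.

Let $V_0\subset V$ be the subspace of holomorphic forms, and let $\kappa=\dim V_0$. An element of $V_0$ can be written as $\omega=\sum_{b\ge1}c_b\omega_b$. The polar part of $d\langle\xi,\omega\rangle$ is then
$$-\frac1m\sum_{b'=1}^{m}b'\Bigl(\sum_{b\ge1}c_b\,\phi_{b+b'}\Bigr)\tau^{-b'}\frac{d\tau}{\tau}.$$
This is the polar part of an element of $V$ if and only if the term indexed by $b'$ vanishes whenever $-b'\notin\Lambda$. The terms with $p\mid b'$ vanish in any case. So the condition is that $\sum_bc_b\phi_{b+b'}=0$ for all $b'\in\Lambda\cap[1,m]$. It defines a subspace of codimension $r(\phi)$ in $V_0$.

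It follows that the kernel of $\Delta$ on $M(\X)$ has $k$-dimension $2\kappa-r(\phi)$. The cokernel has the same dimension, and its reduction modulo $\epsilon$ has dimension $\kappa$. Hence it is isomorphic to $k[\epsilon]^{\kappa-r(\phi)}\oplus k^{r(\phi)}$.
\end{proof}

To construct curves we use the local-global principle for deformations \cite[Thm.~3.3.4]{BM}. In our situation it says that every local action of $G$ on $R[[t]]$ that lifts the action on $k[[\tau]]$ is the local action at $\infty$ of a $G$-curve over $R$ with closed fiber $X_m$.

\begin{lemma}
\label{lem:construct}
Let $R$ be a domain, and let $\zeta=1+\lambda\in R$ satisfy $1+\zeta+\cdots+\zeta^{p-1}=0$. Let $Y$ be a quotient of primitive polynomials in $R[t]$ with reduction $t^{-m}$, and let $f\in R[t]$ have reduction in $k^*\,t^{m+1}$. Suppose there is $\Psi\in1+\m_AA\langle w\rangle$ such that
\begin{equation}
\label{eq:Psi}
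Y(t+fw)-Y(t)=(1+\lambda Y(t))\,w\,\Psi(w)\qquad\mbox{for all }w\in A.
\end{equation}
Then there is a $G$-curve over $R$ with closed fiber $X_m$ whose local action at $\infty$ satisfies $\sigma(Y)=\zeta Y+1$, and on which the fixed scheme of $\sigma$ is $\mathrm{Spec}(A/fA)$.
\end{lemma}

\begin{proof}
By Hensel's lemma there is a unit $w\in A$ with $w\Psi(w)=1$. Put $\sigma(t)=t+fw$. Then $\sigma(Y)=\zeta Y+1$, and so $\sigma^p(Y)=Y$. Since $\sigma$ induces the identity on $A/fA$, we have $\sigma^p(t)=t+fw'$ for some $w'\in A$. Now (\ref{eq:Psi}) forces $w'=0$. Modulo $\m$ we have $\sigma(t^{-m})=t^{-m}+1$, so the local-global principle applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(i)}

Here $R$ has characteristic $p$ and is not a field. Choose $s\in\m\setminus\m^2$ and a surjection $R\to k[\epsilon]$ sending $s$ to $\epsilon$. For $c\in\{0,1\}$, put
$$F=t^{2p-2}+s(1+ct),\qquad Q=t^{2p-1}-s\bigl(t+ct^2/2\bigr),\qquad Y=Q/F^p,\qquad f=-F^{p-1}.$$
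Let $m=2p^2-4p+1$ and $\lambda=0$. Since $Q'=-F$ and $p(p-2)\ge p+1$, Taylor expansion gives
$$Q(t+fw)=Q+F^pw\Psi_1,\qquad F(t+fw)^p=F^p(1+F^{p+1}w\Phi)$$
with $\Psi_1\in1+FA[w]$ and $\Phi\in A[w]$. So (\ref{eq:Psi}) holds with
$$\Psi=\frac{\Psi_1-QF\Phi}{1+F^{p+1}w\Phi}.$$
Let $\X_0$ and $\X_1$ be the curves given by Lemma \ref{lem:construct} for $c=0$ and $c=1$.

In the coordinate $t_1=t(1+t)^{-1/(2p-2)}$ we have
$$t^{2p-2}+s(1+t)=(1+t)(t_1^{2p-2}+s).$$
Hence the fixed schemes of $\sigma$ on $\X_0$ and $\X_1$ are isomorphic over $R$. The fixed scheme determines the ramification data. Indeed, its reduced subscheme is $Z$, the action of $G$ on $Z$ and the characters $\theta_z$ are trivial, and $\sigma\in G_{z,i}$ if and only if the fixed scheme has length greater than $i$ at $z$.

Over $k[\epsilon]$ we have $Y=t^{-m}(1+\epsilon\phi)$ with
$$\phi=-t^{-(2p-2)}-\frac c2\,t^{-(2p-3)}.$$
Since $m\equiv1\bmod p$, the set $\Lambda$ consists of the integers congruent to one of $-1,\ldots,-(p-1)/2$. For positive $b,b'\in\Lambda$, we have $b+b'=2p-2$ only for $b=b'=p-1$, and $b+b'=2p-3$ only for $\{b,b'\}=\{p-1,p-2\}$. Note that $p-2\in\Lambda$ because $p\ge5$. Thus
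$$r(\phi)=\mathrm{rank}\begin{pmatrix}1&c/2\\c/2&0\end{pmatrix}=1+c.$$
By Lemma \ref{lem:firstorder}, the lattices $M(\X_0)$ and $M(\X_1)$ are not isomorphic, even after base change to $k[\epsilon]$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}

We use two polynomials that have two critical values each and the same ramification indices. Belyi maps were used to construct local actions in \cite{BWZ}.

Choose positive integers $n_1,n_2,n_3$ with $10(n_1,n_2,n_3)\equiv(-15,6,-1)\bmod p$. Then $m=n_1+n_2+n_3\equiv-1\bmod p$. Consider the equations
\begin{equation}
\label{eq:moments}
v_1=1,\qquad\sum_in_iv_i=0,\qquad\sum_in_iv_i^2=0.
\end{equation}
Eliminating $v_3$ leaves a quadratic in $v_2$ whose reduction modulo $p$ is a non-zero multiple of $(v_2-2)(v_2-4)$. So there are two solutions in $\mathbb{Z}_p^3$, congruent to
$$(1,2,-3)\qquad\mbox{and}\qquad(1,4,9).$$
In both, the $v_i$ are non-zero and distinct modulo $p$. Fix one of these solutions, and put
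$$a_i=1/v_i,\qquad D(T)=\prod_i(T-a_i)^{n_i},\qquad\prod_i(T-a_i)=T^3-s_1T^2+s_2T-s_3.$$
By (\ref{eq:moments}), the logarithmic derivative of $D$ vanishes to order at least $2$ at $T=0$. Hence
\begin{equation}
\label{eq:log}
\frac{D'(T)}{D(T)}=\frac{mT^2}{T^3-s_1T^2+s_2T-s_3}.
\end{equation}
It follows that $D-D(0)$ has a triple root at $0$ and $m-3$ simple roots, and that the same is true modulo $p$. So $D\,(D-D(0))/D'$ is a polynomial of degree $m+1$ whose roots lie in $W(k)$ and are distinct modulo $p$. Expanding (\ref{eq:log}) at infinity, we also find
\begin{equation}
\label{eq:centered}
D(T+s_1)=T^m+\frac{ms_2}{2}\,T^{m-2}+\mbox{lower terms}.
\end{equation}

Let $\zeta=1+\lambda$ be a primitive $p^{\mathrm{th}}$ root of unity, and let $R=W(k)[\zeta,\lambda^{1/m}]$. Choose a uniformizer $\varpi$ of $R$ with $\varpi^mD(0)=-\lambda$. Put
$$Q(t)=\varpi^mD(t/\varpi+s_1),\qquad Y=1/Q,\qquad f=-Q(Q+\lambda)/Q'.$$
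Then $Q$ is a distinguished polynomial of degree $m$, and $-mf$ is a distinguished polynomial of degree $m+1$. The roots of $f$ lie in $R$, and the difference of any two of them is a uniformizer.

Every root of $Q'$ is a root of $f$. Comparing orders of vanishing, we see that $Q'$ divides $(Q^{(n)}/n!)f^{n-1}$ for all $n\ge2$. The quotient lies in $R[t]$, since $Q'/m$ is monic, and its reduction is a multiple of $t^{m(n-1)}$. Taylor expansion therefore gives
$$Q(t+fw)=Q+Q'fw\Psi_1=Q\,\bigl(1-(Q+\lambda)w\Psi_1\bigr)$$
with $\Psi_1\in1+\m_AA[w]$. So (\ref{eq:Psi}) holds with $\Psi=\Psi_1/(1-(Q+\lambda)w\Psi_1)$. Let $\X$ and $\X'$ be the curves that Lemma \ref{lem:construct} attaches to the first and second solution of (\ref{eq:moments}).

On each curve, $Z$ is a union of $m+1$ sections, any two of which have intersection number $1$. From $\sigma(Y)=\zeta Y+1$ we get
$$\sigma(Q)=\frac{Q}{\zeta+Q},\qquad\sigma(Q+\lambda)=\frac{\zeta\,(Q+\lambda)}{\zeta+Q}.$$
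Hence $\theta_z(\sigma)^n=\zeta^{-1}$ at a root $z$ of $Q$ of multiplicity $n$, and $\theta_z(\sigma)^n=\zeta$ at a root $z$ of $Q+\lambda$ of multiplicity $n$. For both curves these multiplicities are $n_1,n_2,n_3$ and $3,1,\ldots,1$, and they are prime to $p$. So the sections can be numbered in such a way that the characters agree.

Finally, let $S=R/\m^3=k[\varpi]/(\varpi^3)$ and $\epsilon=\varpi^2$. In $S$ we have $\lambda=0$, and (\ref{eq:centered}) gives $Y=t^{-m}(1+\epsilon\phi)$ with $\phi=-(ms_2/2)\,t^{-2}$. Since $m\equiv-1\bmod p$, we have $1\in\Lambda$. So $r(\phi)=0$ if $p\mid s_2$, and $r(\phi)=1$ otherwise. Now $s_2=s_3(v_1+v_2+v_3)$ with $s_3$ a unit, and the sum is congruent to $0$ for $\X$ and to $14$ for $\X'$. Since $p\ge11$, Lemma \ref{lem:firstorder} shows that the cokernel of $\Delta$ on $S\otimes_RM(\X)$ is free over $S$, while the cokernel of $\Delta$ on $S\otimes_RM(\X')$ is not. Hence $M(\X)\not\cong M(\X')$. \qed

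\end{document}
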